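\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\SE}{\textup{\textsc{Surface-Enclosure}}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\genus}{genus}

\title{Finding a Shortest Curve that Cuts Off\\ a Given Number of Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a shortest weakly simple closed curve cutting off exactly $h$ handles from an orientable combinatorial surface can be found in polynomial time for every fixed~$h$, whatever the genus~$g$ of the surface. Previous algorithms took time exponential in~$g$, even for $h=1$. If the piece that is cut off must also contain $k$ required faces, and pays a penalty for every other face that it contains, our runtime is $3^kn^{O(h+1)}$, where $n$ is the size of the surface.

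We also reduce the dependence on the genus from $g^{O(g)}$ to $2^{O(g)}$. A shortest splitting cycle can be computed in $2^{O(g)}n\log n$ time, and a shortest curve cutting off any prescribed number of handles in $2^{O(g)}n^2\log n$ time.

These bounds are close to optimal. The problem is W[1]-hard with parameter~$h$, which answers a question of Bulavka, Colin de Verdi\`ere, and Fuladi. The Exponential Time Hypothesis rules out the runtimes $f(h)\,n^{o(h/\log h)}$ and $2^{o(g)}n^{O(1)}$.

The algorithms rest on an uncrossing theorem. With every null-homologous closed walk we associate a linear operator on homology. The multiplicities of its eigenvalues $0$ and $1$ determine an interval of values~$h$ for which the walk can be turned, without getting longer, into a simple curve that cuts off exactly $h$ handles.
\end{abstract}

\section{Introduction}

\subsection{Problem statement and results}

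We study the problem of finding a shortest simple closed curve of a prescribed topological type on an orientable surface. All non-separating curves have the same type, and a shortest one can be found in polynomial time~\cite{Thomassen,EH}. The type of a separating curve records how many handles lie on each side. The first nontrivial case asks for a shortest curve that cuts off a single handle.

Chambers, Colin de Verdi\`ere, Erickson, Lazarus, and Whittlesey~\cite{CCELW} find a shortest separating curve of a given type in $g^{O(g)}n\log n$ time on a surface of genus~$g$ and size~$n$. To our knowledge, the factor $g^{O(g)}$ has not been improved since, and no polynomial-time algorithm was known even for one handle. Bulavka, Colin de Verdi\`ere, and Fuladi~\cite{BCF} asked whether cutting off $h$ handles is fixed-parameter tractable (FPT) in~$h$. Biedl, Colin de Verdi\`ere, Frati, Lubiw, and Rote~\cite[Section~14]{BCFLR} return to this question, observing that their algorithm for enclosing $k$ faces of a plane graph solves some special instances.

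We treat the following common generalization of the surface problem and the plane problem, which we call \SE.

\paragraph{Input.}
We are given a \defn{combinatorial surface}: a graph $G$ with positive edge weights~$w_e$, cellularly embedded on a closed orientable surface $S$ of genus~$g$. Its size $n$ is the total number of vertices, edges, and faces. We are also given an integer $h$ with $0\le h\le g$ and a set $R$ of $k\ge0$ \defn{required} faces. Every other face $f$ has a \defn{penalty} $\pi_f\in[0,\infty]$.

\paragraph{Output.}
A \defn{solution} is a closed walk in $G$, perturbed into a simple closed curve~$\gamma$, together with a subsurface $T$ of genus~$h$ that has boundary $\gamma$ and contains all required faces. We look for a solution of minimum \defn{cost}. The cost is the length of the walk, counting edges with multiplicity, plus the penalties of the non-required faces in~$T$.

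\medskip
The problem of \defn{cutting off $h$ handles} is the case where $k=0$ and all penalties are zero. Our first main result has no exponential dependence on the genus.

\begin{theorem}\label{thm:xp}
\SE\ can be solved in $3^kn^{O(h+1)}$ time. In particular, for every fixed~$h$, a shortest curve cutting off $h$ handles can be computed in polynomial time.
\end{theorem}

Our second main result applies when $h$ is large. A \defn{splitting cycle} is a curve that cuts off $h$ handles for some unspecified $h$ with $0<h<g$. Call a face \defn{marked} if it is required or has nonzero penalty.

\begin{theorem}\label{thm:fpt}
\textup{(a)} A shortest splitting cycle can be computed in $2^{O(g)}n\log n$ time.

\textup{(b)} \SE\ with $b$ marked faces can be solved in $2^{O(g+b)}n^2\log n$ time.
\end{theorem}

All algorithms are deterministic, and they only add and compare weights and penalties.

\paragraph{Surfaces with boundary.}
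We may regard boundary components as faces. Trying all choices of those that lie in~$T$, and giving infinite penalty to the others, we obtain an algorithm for every topological type of separating curve.

\begin{corollary}
On an orientable combinatorial surface of genus $g$ with $b$ boundary components, a shortest weakly simple closed curve that cuts off exactly $h$ handles and $k$ boundary components can be computed in time $n^{O(h+k+1)}$, and also in time $2^{O(g+b)}n^2\log n$.
\end{corollary}

\paragraph{Lower bounds.}
Under the Exponential Time Hypothesis (ETH), the exponent of $n$ in Theorem~\ref{thm:xp} is optimal up to a logarithmic factor, and the dependence on $g$ in Theorem~\ref{thm:fpt} is optimal up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
\textup{(a)} Cutting off $h$ handles is \textup{W[1]}-hard with parameter~$h$. Assuming ETH, it cannot be done in $f(h)\,n^{o(h/\log h)}$ time for any function~$f$.

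\textup{(b)} Assuming ETH, neither this problem nor the shortest splitting cycle problem can be solved in $2^{o(g)}n^{O(1)}$ time.
\end{theorem}

Thus the question of~\cite{BCF} has a negative answer unless $\mathrm{FPT}=\mathrm{W[1]}$. Part~(a) is a short consequence of the lower bound for cut graphs by Cohen-Addad, Colin de Verdi\`ere, Marx, and de Mesmay~\cite{CCMM}.

\subsection{Our approach}

We follow the overall plan of Biedl et al.~\cite{BCFLR}: optimize over walks that may cross themselves, and remove the crossings afterwards. In the plane, any non-crossing Euler tour does the second job. On a surface, different tours of the same edges can cut off different numbers of handles. Homology does not detect this, because all separating curves are null-homologous.

We use a second-order invariant instead. Fix $2g$ loops that cut $S$ into a disk. For a null-homologous closed walk $W$, count modulo~2 how often a crossing with the $i$th loop precedes a crossing with the $j$th loop. These counts define a self-adjoint operator $P(W)$ on $H_1(S;\F)$. Every closed curve that avoids $W$ is multiplied by this operator with a scalar, namely the winding parity of $W$ around it. If $W$ is simple and encloses $h$ handles, then $P(W)$ is a projection of rank~$2h$.

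Our uncrossing theorem is a converse. If the eigenvalues $1$ and $0$ have multiplicities at most $2h$ and $2g-2h$, then the edges of $W$ support a simple curve that encloses the same faces and exactly $h$ handles.

This sufficient condition follows from the \emph{non-vanishing} of a polynomial. For such a condition, a dynamic program need not remember all $2^{\Theta(g^2)}$ values of the invariant. It is enough to keep a minimum-weight basis in a vector space in which the polynomial becomes linear. This space has dimension $2^{O(g)}$ in general. For Theorem~\ref{thm:xp} we generate candidate walks by a context-free grammar that forces $P(W)$ to have rank $O(h)$, and the dimension drops to $n^{O(h+1)}$.

\subsection{Related work}

\paragraph{Special cases.}
For $g=0$, \SE\ is the graph problem of Biedl et al.~\cite{BCFLR}, who solve it in $O(3^kn^3)$ time with the help of a straight-line drawing. Our algorithm needs no coordinates, but its polynomial factor is much larger, and we do not try to optimize it. For $h=0$ and infinite penalties, the problem contains Steiner tree in arbitrary graphs, and the factor $3^k$ is that of Dreyfus and Wagner~\cite{DW}. For $h=g$, $k=0$, and infinite penalties, it is the shortest cut graph problem, which Erickson and Har-Peled~\cite{EH} solve in $n^{O(g)}$ time. Computing a shortest splitting cycle is NP-hard~\cite{CCELW}.

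\paragraph{Covers and grammars.}
Homology covers~\cite{CEFN} and their quotients~\cite{BCF} give single-exponential algorithms for properties of a curve that depend only on its homology class. Our proof of Theorem~\ref{thm:fpt}(a) uses the same shortest-path technique in non-abelian covers. Erickson and Wang~\cite{EW} use context-free grammars to find shortest contractible closed walks in directed surface graphs. Describing a surface by a pairing of the letters on its boundary is classical; see Culler~\cite{Culler}.

\paragraph{Other ingredients.}
The counts that define $P(W)$ are the degree-two terms of the Magnus expansion~\cite{MKS}, reduced modulo~2. Magnus expansions of curves, and the splitting of homology by a simple separating curve, are standard in the study of mapping class groups~\cite{Johnson,KK}. The move that we use to pass between non-crossing tours is familiar from Bouchet's work on maps and delta-matroids~\cite{Bouchet}. Our search procedure combines Knuth's extension of Dijkstra's algorithm~\cite{Knuth}, also used in~\cite{BCFLR}, with the idea of keeping only a basis of partial solutions, as in~\cite{Tzeng,BCKN}.

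\subsection{Overview}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:operator} introduces the operator, and Section~\ref{sec:uncross} proves the uncrossing theorem. Section~\ref{sec:dijkstra} describes the search procedure. Theorems~\ref{thm:xp}, \ref{thm:fpt}, and~\ref{thm:lower} are proved in Sections~\ref{sec:dp}, \ref{sec:single}, and~\ref{sec:lower}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weakly simple walks}

Graphs may have loops and parallel edges, and embeddings are given by rotation systems. Thicken $G$ to a subsurface $N(G)$ consisting of a disk $N_v$ for every vertex~$v$ and a \defn{ribbon} for every edge. For a subgraph~$K$, let $N(K)$ be the union of its disks and ribbons. Every face $f$ has a \defn{reference point} $r_f$ outside $N(G)$, and we say that a subsurface contains $f$ if it contains~$r_f$.

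A \defn{drawing} of a closed walk $W$ is a closed curve in general position in the interior of $N(G)$ that follows~$W$. For each edge of $W$ in turn, it runs lengthwise through the ribbon of that edge, forming a \defn{strand}. Between strands it stays in a vertex disk. A walk without edges is drawn as a circle in a vertex disk. The walk is \defn{weakly simple} if it has a simple drawing, and the curve $\gamma$ in a solution is such a drawing. We write $w(W)$ for the length of~$W$, and $\pi(X)$ for the total penalty of the non-required faces in a set~$X$.

Our algorithms modify $G$ in two ways, both of which create edges of weight zero. First, we may subdivide an edge, putting its whole weight on the first piece. This does not change the problem, because the remaining pieces can be regarded as part of a vertex disk. Second, we need a face that is known to lie outside~$T$. Let $G_v$ be obtained from $G$ by inserting, in some corner at the vertex~$v$, a loop of weight zero that bounds a new face $o$ of infinite penalty.

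\begin{lemma}\label{lem:outer}
A solution for $G$ that visits $v$ yields a solution for $G_v$ that has the same cost, visits~$v$, and does not contain~$o$. A solution for $G_v$ yields a solution for $G$ of no greater cost.
\end{lemma}

\begin{proof}
If the corner lies outside $T$, nothing has to be changed. Otherwise it lies in a component of $N_v\cap T$ that borders~$\gamma$. Remove from $T$ a disk that contains $o$ and is bounded by a drawing of the loop, together with a thin channel in $N_v$ from this disk to~$\gamma$. The result is homeomorphic to~$T$. For the second statement, regard $o$ and the ribbon of the loop as part of~$N_v$.
\end{proof}

\subsection{Homology}

All homology and all linear algebra is over~$\F$. The space $H=H_1(S)$ has dimension $2g$. It carries the nondegenerate alternating form $\langle\cdot,\cdot\rangle$ that counts crossings modulo~2. We use three standard facts.
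\begin{enumerate}
\item[(H1)] A family of closed curves in general position has class $0$ in $H$ if and only if its complement can be colored with $0$ and $1$ so that the color changes whenever a curve is crossed.
\item[(H2)] If a simple closed curve splits $S$ into $T$ and $T'$, then $H=H_1(T)\oplus H_1(T')$, and both $H_1(T)$ and $H_1(T,\partial T)$ have dimension $2\genus(T)$.
\item[(H3)] Let $F$ be a compact orientable surface with $\beta$ boundary circles and $c$ components, none of them closed. Then $\dim H_1(F)=c-\chi(F)$. The boundary circles span a subspace of dimension $\beta-c$, which is orthogonal to all of $H_1(F)$.
\end{enumerate}

\subsection{Crossing words}\label{sec:words}

Fix a face $o$, the \defn{outer face}. Take a spanning tree of $G$ and a spanning tree $C$ of the dual graph that does not cross it. Exactly $2g$ edges are left over~\cite{Eppstein}. Let $\lambda_i$ be the loop that leaves $r_o$ along~$C$, crosses the $i$th leftover edge, and returns along~$C$. For a face $f\ne o$, let $\mu_f$ be the path along $C$ from $r_o$ to~$r_f$. We call these oriented curves \defn{rays}.

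Paths from the root of a tree do not cross, so we can draw the rays as simple curves that meet only at~$r_o$. They avoid the vertex disks, and each of them crosses each ribbon at most twice, from side to side. The loops $\lambda_1,\dots,\lambda_{2g}$ cut $S$ into a disk, and their classes form a basis of~$H$. We use this basis to identify $H$ with $\F^{2g}$. The matrix $J=(\langle\lambda_i,\lambda_j\rangle)_{i,j}$ is symmetric and invertible.

The \defn{word} of a walk lists its crossings with the rays in order. A crossing with $\lambda_i$ is recorded by a \defn{handle letter} $y_i^{\pm1}$, and a crossing with $\mu_f$ by a \defn{face letter} $x_f^{\pm1}$. The sign gives the direction of the crossing. If we draw $\mu_f$ for only $b$ faces, then the words of all edges can be computed in $O((g+b+1)n)$ time.

\section{The Enclosure Operator}\label{sec:operator}

Let $\Gamma$ be the group of pairs $(a,M)$, where $a\in\F^{2g}$ and $M$ is a $2g\times2g$ matrix over~$\F$, with the product
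\begin{equation}\label{eq:product}
(a,M)\,(a',M')=\bigl(a+a',\;M+M'+a\,(a')\tr\bigr).
\end{equation}
Let $e_i$ be the $i$th unit vector. Map $y_i$ to $(e_i,0)$, map $y_i^{-1}$ to the inverse $(e_i,e_ie_i\tr)$, and map face letters to the identity. The \defn{signature} $(a(W),M(W))$ of a walk $W$ is the product of the images of its letters. Explicitly, modulo~2:
\begin{itemize}
\item $a(W)_i$ counts the occurrences of $y_i^{\pm1}$;
\item $M(W)_{ij}$ counts the pairs of positions $s<t$ with $y_i^{\pm1}$ at $s$ and $y_j^{\pm1}$ at~$t$, plus, if $i=j$, the occurrences of $y_i^{-1}$.
\end{itemize}

A closed walk $W$ is \defn{bounding} if $a(W)=0$. Its signature is then central in~$\Gamma$, so it does not depend on the starting vertex. A drawing $\gamma$ of a bounding walk crosses every $\lambda_i$ an even number of times, and is therefore null-homologous. By~(H1), there is a unique \defn{winding parity} $\nu\colon S\setminus\gamma\to\F$ that changes across $\gamma$ and vanishes at~$r_o$. Let
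\[
X(W)=\{\,f\mid \nu(r_f)=1\,\}.
\]
Equivalently, $f\in X(W)$ if and only if $x_f^{\pm1}$ occurs an odd number of times in the word of~$W$.

\begin{definition}
The \defn{enclosure operator} of a bounding walk $W$ is the linear map $P(W)=J^{-1}M(W)$ from $H$ to~$H$.
\end{definition}

\begin{lemma}\label{lem:eigen}
Let $\gamma$ be a drawing of a bounding walk~$W$, and let $P=P(W)$.
\begin{enumerate}
\item[\textup{(a)}] $\langle P\zeta,\eta\rangle=\langle\zeta,P\eta\rangle$ for all $\zeta,\eta\in H$.
\item[\textup{(b)}] Let $z$ be a closed curve disjoint from $\gamma$, with class $\zeta\in H$, and let $c$ be the value of $\nu$ on~$z$. Then $P\zeta=c\,\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $M=M(W)$. For $i\ne j$ we have $M_{ij}+M_{ji}=a(W)_i\,a(W)_j=0$. Thus $M$ is symmetric, and both sides equal $\zeta\tr M\eta$.

(b) Parameterize $\gamma$ by $[0,1]$, starting in a vertex disk. Let $\lambda'_j$ be a parallel copy of $\lambda_j$, on the side from which a crossing with letter $y_j$ arrives. If the copies are close enough, they meet the original loops only near~$r_o$, where $\nu=0$. At a letter $y_j$ the curve $\gamma$ meets $\lambda'_j$ just before $\lambda_j$, and at a letter $y_j^{-1}$ just after. Hence
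\[
M_{ij}=\#\{\,s<t\mid \gamma(s)\in\lambda_i,\ \gamma(t)\in\lambda'_j\,\}\bmod 2 .
\]
Put $z$ in general position. Let $Z$ consist of $z$ and the curves $\lambda'_j$ with $\zeta_j=1$. This family is null-homologous, so it has a coloring $\kappa$ as in~(H1). Since $\gamma$ avoids~$z$,
\[
(M\zeta)_i=\sum_{s:\,\gamma(s)\in\lambda_i}\#\{\,t>s\mid\gamma(t)\in Z\,\}
=\sum_{s:\,\gamma(s)\in\lambda_i}\bigl(\kappa(\gamma(s))+\kappa(\gamma(1))\bigr)
=\sum_{p\in\lambda_i\cap\gamma}\kappa(p).
\]
The last equality holds because the number of terms is even.

Now follow the product $\kappa\nu$ once around $\lambda_i$. It changes at the points of $\gamma$ where $\kappa=1$ and at the points of $Z$ where $\nu=1$. The total number of changes is even, so
\[
\sum_{p\in\lambda_i\cap\gamma}\kappa(p)=\sum_{p\in\lambda_i\cap Z}\nu(p)=c\,\langle\lambda_i,z\rangle=c\,(J\zeta)_i .
\]
Here we used that $\nu=0$ at the crossings of $\lambda_i$ with the curves~$\lambda'_j$. Thus $M\zeta=c\,J\zeta$.
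\end{proof}

Let $d_0(W)$ and $d_1(W)$ be the algebraic multiplicities of $0$ and $1$ as eigenvalues of $P(W)$.

\begin{definition}
A closed walk $W$ is \defn{$h$-admissible} if it is bounding, $d_1(W)\le 2h$, and $d_0(W)\le 2g-2h$.
\end{definition}

We certify admissibility by a polynomial. For a matrix~$M$, let $p_M(x)=\det(xI+J^{-1}M)$, and let
\[
\varphi_h(M)=\bigl(\text{coefficient of $x^{2g-2h}$ in }p_M(x)\bigr)\cdot
\bigl(\text{coefficient of $x^{2h}$ in }p_M(x+1)\bigr).
\]

\begin{lemma}\label{lem:phi}
\textup{(a)} A bounding walk $W$ with $\varphi_h(M(W))=1$ is $h$-admissible.

\textup{(b)} Suppose that a simple drawing of $W$ bounds a subsurface $T$ of genus $h$ that does not contain~$o$. Then $W$ is bounding, $X(W)$ is the set of faces in~$T$, $d_1(W)=2h$, $d_0(W)=2g-2h$, and $\varphi_h(M(W))=1$.
\end{lemma}

\begin{proof}
Part~(a) holds because $d_0$ and $d_1$ are the lowest exponents that occur in $p_M(x)$ and $p_M(x+1)$. In~(b), the drawing is null-homologous, and $\nu=1$ exactly in the interior of~$T$. By (H2) and Lemma~\ref{lem:eigen}(b), $P(W)$ is the identity on $H_1(T)$ and zero on a complement. Hence $p_M(x)=x^{2g-2h}(x+1)^{2h}$, and both coefficients are~$1$.
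\end{proof}

\section{Uncrossing with Prescribed Genus}\label{sec:uncross}

The \defn{reduced multiplicity} of an edge in a walk is $0$ if the edge is unused, $1$ if it is used an odd number of times, and $2$ otherwise.

\begin{theorem}[Uncrossing Theorem]\label{thm:uncross}
Let $W$ be an $h$-admissible closed walk. There is a simple drawing that uses every edge with its reduced multiplicity in $W$ and bounds a subsurface of genus $h$ whose set of faces is $X(W)$. Given $h$ and the reduced multiplicities, it can be computed in $O((g+1)n)$ time.
\end{theorem}

In particular, if $R\subseteq X(W)$, we obtain a solution of cost at most $w(W)+\pi(X(W))$. The link between dimensions and genus is the following count. A subspace of $H$ is \defn{nondegenerate} if the restriction of $\langle\cdot,\cdot\rangle$ to it is nondegenerate.

\begin{lemma}\label{lem:count}
Let $F\subseteq S$ be a compact subsurface, not necessarily connected, with $\beta\ge1$ boundary circles. Let $T\subseteq S$ be obtained by attaching $\beta-1$ disjoint rectangles to~$F$, each along two opposite sides, and suppose that $\partial T$ is one circle. If a nondegenerate subspace $V\subseteq H$ contains the classes of all closed curves in~$F$, then $2\genus(T)\le\dim V$.
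\end{lemma}

\begin{proof}
Since $S$ is connected, no component of $F$ or $T$ is closed. In particular, $T$ is connected, and
\[
2\genus(T)=1-\chi(T)=\beta-\chi(F).
\]
Up to homotopy, $T$ arises from $F$ by attaching edges, so $H_1(F)\to H_1(T)$ is injective. By~(H2) we can therefore regard $U=H_1(F)$ as a subspace of~$V$. The orthogonal complement of $U$ in $V$ has dimension $\dim V-\dim U$, and it contains the boundary circles of~$F$. If $F$ has $c$ components, (H3) gives
\[
\dim V\ge (c-\chi(F))+(\beta-c)=\beta-\chi(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncross}]
Write $P=P(W)$. If $W$ has no edges, then $P=0$ and $X(W)=\emptyset$. Admissibility forces $h=0$, and a small circle will do. So assume that the connected subgraph $K$ traversed by $W$ has an edge.

For $c\in\{0,1\}$ let $V_c=\ker(P+cI)^{2g}$, a space of dimension $d_c(W)$. The space $H$ is the direct sum of the kernel and the image of $(P+cI)^{2g}$, and these are orthogonal by Lemma~\ref{lem:eigen}(a). Hence $V_c$ is nondegenerate.

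\paragraph{Step 1: Pieces.}
In the ribbon of each edge of $K$, draw one or two disjoint strands, according to its reduced multiplicity. Remove the vertex disks of $K$ from $S$, and cut the rest along the strands. This gives two kinds of \emph{pieces}.

A piece of the first kind deformation retracts onto a component of $S\setminus\operatorname{int}N(K)$. A drawing of $W$ avoids this component, so its winding parity is constant there. We color the piece black if the parity is~$1$, and white otherwise. The two sides of a ribbon then have different colors if and only if $W$ uses the edge an odd number of times. A piece of the second kind is the disk between two strands in one ribbon. It gets the color opposite to that of its two neighbors.

Now every strand has a black side and a white side. By Lemma~\ref{lem:eigen}(b), closed curves in black pieces have their classes in~$V_1$, and closed curves in white pieces have their classes in~$V_0$.

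\paragraph{Step 2: Bridges.}
For a vertex $v$ of~$K$, the ends of the strands divide $\partial N_v$ into intervals that are alternately black and white. Let $I_1,\dots,I_d$ be the black intervals in cyclic order. Attach to each of them a thin half-disk inside~$N_v$. Let $F$ be the union of all black pieces and all half-disks. For $j=1,\dots,d-1$, join the half-disks at $I_j$ and $I_{j+1}$ by a thin rectangle in $N_v$ that runs parallel to the white interval between them. We call these pairwise disjoint rectangles \defn{bridges}.

For a set $Y$ of bridges, let $T_Y$ be the union of $F$ and the bridges in~$Y$. Its set of faces is $X(W)$, and its boundary consists of all the strands together with arcs in vertex disks. So it suffices to find $Y$ such that $T_Y$ has one boundary circle and genus~$h$.

When all bridges are present, what remains of each $N_v$ is a disjoint union of disks, each attached to a single white interval. Let $F'$ be the closure of the complement of $T_Y$ in this case. Then $F$ deformation retracts onto the black pieces, and $F'$ onto the white pieces.

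As $S$ is orientable, adding a bridge has one of two effects. If its ends lie on different boundary circles, these are merged. If its ends lie on the same circle, that circle is split in two, each new circle containing one of the two arcs between the ends.

\paragraph{Step 3: A curve with at most $h$ handles.}
Form a graph whose vertices are the boundary circles of $F$ and whose edges are the bridges. Every circle meets a vertex disk. All circles that meet the same vertex disk are connected by its bridges, and a circle containing a strand meets the disks at both ends of that strand. Since $K$ is connected, this graph is connected.

Let $Y$ be a spanning tree of it. Then $\partial T_Y$ is a single circle, and Lemma~\ref{lem:count}, applied to $F$ and~$V_1$, gives
\[
2\genus(T_Y)\le d_1(W)\le 2h .
\]

\paragraph{Step 4: Adding one handle at a time.}
Suppose that $\partial T_Y$ is a single circle and $\genus(T_Y)<h$. Call two unused bridges \emph{interlaced} if their ends alternate along this circle. If we add two interlaced bridges, the first splits the circle and the second merges the two parts again. The Euler characteristic drops by two, so the genus grows by exactly one.

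It remains to show that an interlaced pair exists. Suppose not, and let $r$ be the number of unused bridges. Add them one at a time. Each of them splits a circle, because after every step each remaining bridge still has both ends on one circle, and no two of them are interlaced. Hence $F'$ has $r+1$ boundary circles.

The closure $T'$ of $S\setminus T_Y$ has one boundary circle. It is obtained from $F'$ by attaching the $r$ unused bridges along their other two sides. Lemma~\ref{lem:count}, applied to $F'$ and~$V_0$, gives
\[
2g-2\genus(T_Y)=2\genus(T')\le d_0(W)\le 2g-2h .
\]
This contradicts $\genus(T_Y)<h$. Repeating Step~4 therefore brings the genus to exactly~$h$.

\paragraph{Runtime.}
The colors can be recovered from the reduced multiplicities by a search of the dual graph from~$o$. There are $O(n)$ strands and bridges, so Steps 1--3, including the computation of the genus, take $O(n)$ time. Step~4 is executed at most $g$ times. Each time, we trace $\partial T_Y$ and find an interlaced pair with a stack in $O(n)$ time.
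\end{proof}

Since a nondegenerate alternating form exists only in even dimension, the proof also shows that $d_0(W)$ and $d_1(W)$ are even for every bounding walk.

\section{A Dijkstra-Style Algorithm that Keeps Bases}\label{sec:dijkstra}

By a \defn{grammar} we mean a context-free grammar in which every rule has a nonnegative weight and a right-hand side of at most three symbols, at most two of them nonterminals. A \defn{derivation} is a parse tree, and its weight is the sum of the weights of its rules.

Let $A$ be an associative $\F$-algebra with unit, of dimension~$D$, in which we can multiply in $D^{O(1)}$ time. Suppose that every terminal $e$ has a given \defn{value} $\rho(e)\in A$. The value $\rho(\delta)$ of a derivation $\delta$ is the product of the values of its terminals, from left to right.

\begin{lemma}\label{lem:search}
Given a grammar with $N\ge2$ rules, a nonterminal~$Z$, and a linear map $\psi\colon A\to\F$, we can find a minimum-weight derivation $\delta$ from $Z$ with $\psi(\rho(\delta))=1$, or report that there is none, in $O(D^{O(1)}N\log N)$ time. The derivation is returned as a directed acyclic graph with at most $ND$ nodes.
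\end{lemma}

\begin{proof}
Every nonterminal has a list of \emph{accepted} derivations, initially empty. A priority queue, ordered by weight, initially holds the rules without nonterminals on the right. We repeatedly extract a lightest derivation. If its value lies in the span of the values accepted for its nonterminal, we discard it. Otherwise we accept it, and we insert every derivation that consists of one rule applied to accepted derivations, at least one of which is the new one. Subderivations are stored as pointers.

A list never has more than $D$ members, so each rule causes at most $D^2$ insertions. This gives the runtime. Since weights are nonnegative, derivations are extracted in order of nondecreasing weight. Thus the value of every inserted derivation is a linear combination of values of accepted derivations that have the same nonterminal and no greater weight.

We claim that this holds for every derivation~$\delta$, and use induction on its size. Express the values of the subderivations below the root in this way, and expand the product. This writes $\rho(\delta)$ as a linear combination of values of derivations that apply the root rule of $\delta$ to accepted derivations and are no heavier than~$\delta$. Each of these was inserted at some time, and the claim follows.

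If $\psi(\rho(\delta))=1$, then $\psi$ is nonzero on one of the terms of this linear combination. So we may return the lightest accepted derivation from $Z$ on whose value $\psi$ is nonzero.
\end{proof}

\section{Dynamic Programming Algorithm for Few Handles}\label{sec:dp}

We now prove Theorem~\ref{thm:xp}. By Lemma~\ref{lem:outer}, at the price of a factor $n$ in the runtime, we may assume that the outer face $o$ has infinite penalty. We draw all rays, and subdivide the edges so that every edge carries at most one letter. The resulting graph, which we still call~$G$, has size $O(n^2)$.

\subsection{Overview of the algorithm}

Suppose first that $T$ is a disk. The rays cross it in disjoint chords, and these pair up the letters on its boundary like parentheses. Only one letter for each face in $T$ remains unpaired. Such words are generated by a context-free grammar.

A subsurface of genus $h$ becomes a disk after $2h$ cuts. The cuts divide its boundary into $4h$ parts, which appear around the disk in a permuted order. We guess the endpoints of the parts and the permutation, and apply the grammar to the permuted word. We use Lemma~\ref{lem:search} to restrict the search to walks with $\varphi_h=1$.

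\subsection{The grammar}

Let $m=\max\{1,4h\}$. A \defn{frame} consists of vertices $v_1,\dots,v_m$ and a permutation $\sigma$ of $\{1,\dots,m\}$. We put $v_{m+1}=v_1$.

For a given frame, build a directed graph from $m$ copies of~$G$, called \defn{layers}. In each layer, every edge of $G$ gives two opposite arcs, which carry its weight and the letter, if any, that is read in that direction. For $j<m$, add an arc without letter and of weight zero from the vertex $v_{\sigma(j)+1}$ in layer $\sigma(j)$ to the vertex $v_{\sigma(j+1)}$ in layer $\sigma(j+1)$. Let $s$ be the vertex $v_{\sigma(1)}$ in layer $\sigma(1)$, and let $t$ be the vertex $v_{\sigma(m)+1}$ in layer $\sigma(m)$.

A walk from $s$ to $t$ is the same as a tuple of walks $W_1,\dots,W_m$ in~$G$, where $W_i$ leads from $v_i$ to $v_{i+1}$. Its word is the concatenation of the words of $W_{\sigma(1)},\dots,W_{\sigma(m)}$. Its \defn{associated closed walk} is $W=W_1W_2\cdots W_m$.

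The terminals of the grammar are the arcs of the layered graph. There is a nonterminal $[p,q,B]$ for any two vertices $p,q$ of this graph and any $B\subseteq R$. In rules (G2)--(G4), $e$ is an arc from $p$ to~$q$. In (G5), $e$ leads from $p$ to $p'$, and $e'$ from $q'$ to~$q$.
\begin{center}
\begin{tabular}{llll}
&Rule&Condition&Weight\\\hline
(G1)&$[p,p,\emptyset]\to\varepsilon$&&$0$\\
(G2)&$[p,q,\emptyset]\to e$&$e$ has no letter&$w_e$\\
(G3)&$[p,q,\emptyset]\to e$&$e$ has letter $x_f^{\pm1}$, $f\notin R$, $\pi_f<\infty$&$w_e+\pi_f$\\
(G4)&$[p,q,\{f\}]\to e$&$e$ has letter $x_f^{\pm1}$, $f\in R$&$w_e$\\
(G5)&$[p,q,B]\to e\,[p',q',B]\,e'$&$e$ and $e'$ have inverse letters&$w_e+w_{e'}$\\
(G6)&$[p,q,B]\to[p,r,B_1]\,[r,q,B_2]$&$B=B_1\sqcup B_2$&$0$
\end{tabular}
\end{center}

A \defn{cancellation} of a word is a non-crossing partial matching of its positions that pairs inverse letters and leaves only face letters unmatched. A derivation from $[p,q,B]$ produces a walk from $p$ to $q$ and, through the applications of (G5), a cancellation of its word. The unmatched letters include exactly one for each face in~$B$, and none for a face in $R\setminus B$ or of infinite penalty. The weight of the derivation is the length of the walk plus the penalties of the unmatched letters of non-required faces.

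Conversely, every walk with such a cancellation has a derivation of this weight. This follows by induction on the number of arcs: use (G6) to split off the first arc if it is unmatched or has no letter, and otherwise the part from the first arc to its partner.

\subsection{Properties of the generated walks}

\begin{lemma}\label{lem:sound}
For every frame there is a polynomial $\Phi$ over $\F$ in $2gm$ variables, of degree at most~$4m$, such that the following holds. If a derivation from $[s,t,R]$ has weight $c$ and associated closed walk $W=W_1\cdots W_m$, then
\begin{enumerate}
\item[\textup{(a)}] $W$ is bounding, $R\subseteq X(W)$, and $w(W)+\pi(X(W))\le c$;
\item[\textup{(b)}] $\varphi_h(M(W))=\Phi\bigl(a(W_1),\dots,a(W_m)\bigr)$.
\end{enumerate}
Moreover, $\Phi$ can be evaluated in polynomial time.
\end{lemma}

\begin{proof}
(a) The word of $W$ is a permutation of the derived word. All handle letters are matched, so $a(W)=0$. A face belongs to $X(W)$ if and only if it has an odd number of unmatched letters. A required face has exactly one. Every other face in $X(W)$ has at least one, so its penalty has been paid.

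(b) Write $\alpha_i=a(W_i)$. After the face letters are erased, the derived word cancels to the empty word, so its signature is the identity. By~\eqref{eq:product},
\[
0=\sum_i M(W_i)+\sum_{i<j}\alpha_{\sigma(i)}\alpha_{\sigma(j)}\tr
\qquad\text{and}\qquad
M(W)=\sum_i M(W_i)+\sum_{i<j}\alpha_i\alpha_j\tr .
\]
Adding these equations gives $M(W)=M_\sigma(\alpha_1,\dots,\alpha_m)$, where
\[
M_\sigma(\alpha_1,\dots,\alpha_m)=\sum_{i<j}\bigl(\alpha_i\alpha_j\tr+\alpha_{\sigma(i)}\alpha_{\sigma(j)}\tr\bigr).
\]
Define $\Phi=\varphi_h\circ M_\sigma$.

For arbitrary vectors $\alpha_i$, the columns of $M_\sigma$ lie in their span, so $J^{-1}M_\sigma$ has rank at most~$m$. The coefficient of $x^{2g-j}$ in $p_{M_\sigma}(x)$ is the sum of the principal $j\times j$ minors of $J^{-1}M_\sigma$. It vanishes for $j>m$, and otherwise it has degree at most $2j\le2m$ in the entries of the~$\alpha_i$. The coefficients of $p_{M_\sigma}(x+1)$ are linear combinations of these. Hence $\Phi$ has degree at most~$4m$.
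\end{proof}

\subsection{Every solution is generated}

\begin{lemma}\label{lem:complete}
Let $(\gamma,T)$ be a solution of finite cost $c$, where $\gamma$ is a drawing of~$W$. For some frame there is a derivation from $[s,t,R]$ of weight $c$ whose associated closed walk is~$W$, up to the choice of the starting vertex.
\end{lemma}

\begin{proof}
The cost is finite, so $r_o\notin T$. The rays therefore meet $T$ in pairwise disjoint arcs. For each face $f$ in~$T$, the last part of $\mu_f$ is an arc from $\gamma$ to~$r_f$. All other arcs are \emph{chords}, with both ends on~$\gamma$. The ray enters $T$ at one end of a chord and leaves at the other, so the two ends carry inverse letters.

We first find the cuts. The natural map $H\to H_1(S,S\setminus\operatorname{int}T)\cong H_1(T,\partial T)$ is onto, because $S\setminus\operatorname{int}T$ is connected. It sends $\lambda_i$ to the sum of the chords of~$\lambda_i$. The chords thus generate $H_1(T,\partial T)$, and we can select $2h$ of them that form a basis.

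Cutting along the selected chords does not disconnect~$T$. Otherwise, the chords that have a given component on exactly one side would form a nonempty set with sum zero in $H_1(T,\partial T)$. The cut surface is therefore connected and has Euler characteristic $(1-2h)+2h=1$, so it is a disk. We now move each cut slightly to one side, so that the cuts avoid all rays, and call the resulting disk~$\Delta$.

If $h\ge1$, the ends of the cuts divide $\gamma$ into consecutive arcs $\gamma_1,\dots,\gamma_m$. Every edge carries at most one letter, so each division point can slide along its strand to a vertex disk without passing a ray. This gives a decomposition $W=W_1\cdots W_m$ in which the word of $W_i$ lists the crossings of $\gamma_i$ with the rays. Some $W_i$ may have no edges. If $h=0$, put $\gamma_1=\gamma$ and $W_1=W$. In both cases, let $v_i$ be the first vertex of~$W_i$.

Orient $T$, and hence $\Delta$, consistently with~$\gamma$. The boundary of $\Delta$ runs through the arcs $\gamma_i$ in their own direction, in some order $\gamma_{\sigma(1)},\dots,\gamma_{\sigma(m)}$. Between them it follows the cuts, where it meets no ray. This defines the frame.

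All chords, including the selected ones, lie in the disk $\Delta$ and are disjoint. So they form a cancellation of the word of $W_{\sigma(1)},\dots,W_{\sigma(m)}$, and this cancellation leaves exactly one letter for each face in~$T$. The corresponding derivation from $[s,t,R]$ has weight~$c$.
\end{proof}

\subsection{Correctness and runtime}

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
Let $A$ be the polynomial ring over $\F$ in variables $z_{ij}$, for $1\le i\le m$ and $1\le j\le 2g$, modulo all squares $z_{ij}^2$ and all monomials of degree greater than~$4m$. Its dimension is $D\le(2gm+1)^{4m}$. An arc in layer $i$ with letter $y_j^{\pm1}$ gets the value $1+z_{ij}$, and every other arc gets the value~$1$. Since $(1+z_{ij})^2=1$, a derivation from $[s,t,R]$ has the value
\[
\prod_{i,j}\bigl(1+a(W_i)_j\,z_{ij}\bigr).
\]
The coordinates of this element are all the products of at most $4m$ of the entries $a(W_i)_j$, taken at distinct index pairs. As a function on $\F^{2gm}$, the polynomial $\Phi$ is a linear combination of these products. The coefficients can be computed by M\"obius inversion from the values of $\Phi$ on the vectors with at most $4m$ ones. By Lemma~\ref{lem:sound}(b), we obtain a linear map $\psi\colon A\to\F$ with
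\[
\psi(\rho(\delta))=\varphi_h(M(W))
\]
for every derivation $\delta$ from $[s,t,R]$ with associated closed walk~$W$.

The algorithm applies Lemma~\ref{lem:search} to every frame and keeps the lightest derivation found. Let $c$ be its weight and $W$ its associated closed walk. The reduced multiplicities of $W$ are computed bottom-up in the acyclic graph that represents the derivation, so $W$ need not be written out. The algorithm then applies Theorem~\ref{thm:uncross}.

By Lemmas~\ref{lem:complete} and~\ref{lem:phi}(b), $c$ is at most the cost of any solution. By Lemmas~\ref{lem:sound}(a) and~\ref{lem:phi}(a), $W$ is $h$-admissible and $R\subseteq X(W)$. Hence Theorem~\ref{thm:uncross} returns a solution of cost at most $w(W)+\pi(X(W))\le c$, and this solution is optimal.

Since $h\le g\le n$, the number of frames and the dimension $D$ are both $n^{O(h+1)}$. There are $3^k$ pairs of disjoint subsets of~$R$, so each grammar has $3^kn^{O(1)}$ rules. The total runtime is $3^kn^{O(h+1)}$.
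\end{proof}

\section{Single-Exponential Dependence on the Genus}\label{sec:single}

\subsection{Shortest splitting cycles}

Let $g\ge2$, and choose any face as~$o$. Here we need only the rays~$\lambda_i$.

\begin{lemma}\label{lem:split}
The length of a shortest splitting cycle is the minimum length of a bounding walk $W$ for which both $0$ and $1$ are eigenvalues of $P(W)$. From the reduced multiplicities and the operator of such a walk, a splitting cycle of no greater length can be computed in $O(gn)+g^{O(1)}$ time.
\end{lemma}

\begin{proof}
A splitting cycle has both eigenvalues, by Lemma~\ref{lem:phi}(b) applied to the side that does not contain~$o$. Conversely, if both eigenvalues occur, then $d_0(W)$ and $d_1(W)$ are positive even numbers with sum at most~$2g$. So $h=d_1(W)/2$ satisfies $0<h<g$, and $W$ is $h$-admissible. Apply Theorem~\ref{thm:uncross}.
\end{proof}

Two eigenvectors certify this condition, and we can afford to guess them. The problem then becomes a shortest-path problem in a small cover. We use the multiple-source shortest path algorithm of Cabello, Chambers, and Erickson~\cite{CCE}, in the deterministic version of Erickson, Fox, and Lkhamsuren~\cite{EFL}.

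\begin{proposition}[\cite{CCE,EFL}]\label{prop:mssp}
Given an orientable combinatorial surface of size $N$ and genus $\tilde g$, and one of its faces, we can build in $(\tilde g+2)^{O(1)}N\log N$ time a data structure that reports the distance from any vertex of that face to any other vertex in $(\tilde g+2)^{O(1)}\log N$ time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}(a)]
We go through all pairs of distinct nonzero vectors $\zeta,\eta\in H$. The map $(a,M)\mapsto(a,M\zeta,M\eta)$ is a homomorphism from $\Gamma$ onto the group $\Gamma'$ of triples of vectors with the product
\[
(a,p,q)\,(a',p',q')=\bigl(a+a',\ p+p'+(a'\cdot\zeta)\,a,\ q+q'+(a'\cdot\eta)\,a\bigr),
\]
where $\cdot$ is the standard dot product. This group has $2^{6g}$ elements. Let $\theta(W)$ be the image in $\Gamma'$ of the signature of a walk~$W$, and let $\tau=(0,0,J\eta)$. A closed walk satisfies $\theta(W)=\tau$ if and only if it is bounding, $P(W)\zeta=0$, and $P(W)\eta=\eta$.

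\paragraph{The cover.}
Let $\widetilde G$ have the vertex set $V(G)\times\Gamma'$. For every edge $e$ from $u$ to $v$ and every $x\in\Gamma'$, it has an edge of weight $w_e$ from $(u,x)$ to $(v,x\,\theta(e))$. For any fixed~$x$, the closed walks at $v$ with $\theta(W)=\tau$ correspond to the walks from $(v,x)$ to $(v,x\tau)$.

The graph $\widetilde G$ inherits a rotation system from~$G$. In a face $f\ne o$, the loops $\lambda_i$ form disjoint chords, so the word of the boundary of $f$ cancels completely. Hence, in a component of $\widetilde G$ with $d$ vertices above each vertex of~$G$, every face other than $o$ lifts to $d$ faces. This component has Euler characteristic at least $d(1-2g)$. So its genus is $2^{O(g)}$, and its size is $2^{O(g)}n$.

\paragraph{The sources.}
We proceed as in~\cite{CEFN}. Take a shortest-path tree of~$G$, and $2g$ leftover edges for it as in Section~\ref{sec:words}. These edges, together with the $4g$ tree paths from the root to their endpoints, cut $S$ into a disk. A splitting cycle does not lie in a disk, so it visits a vertex on one of these paths.

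Let $Q$ be one of the paths, and let $\widetilde Q$ be a lift of it. Then $\widetilde Q$ is a shortest path in $\widetilde G$. For every vertex $(v,x)$ of $\widetilde Q$ we need the distance to $(v,x\tau)$, a vertex that does not lie on~$\widetilde Q$. Slit the surface of the relevant component along $\widetilde Q$, doubling the edges and inner vertices of the path and creating a new face. (If $Q$ is a single vertex, use any incident face instead.)

Some shortest path from $(v,x)$ to $(v,x\tau)$, if there is a path at all, first follows $\widetilde Q$ and then leaves it for good. So the distance is the minimum, over the at most two copies of $(v,x)$, of the distance in the slit graph. Proposition~\ref{prop:mssp} gives all these distances in $2^{O(g)}n\log n$ time.

\paragraph{Conclusion.}
By Lemma~\ref{lem:split}, the smallest distance over all choices of $\zeta$, $\eta$, $Q$, and $v$ is the length of a shortest splitting cycle. We recover the corresponding walk by one run of Dijkstra's algorithm in its cover, and uncross it by Lemma~\ref{lem:split}. There are at most $2^{4g}\cdot4g$ choices of $\zeta$, $\eta$, and~$Q$, so the total time is $2^{O(g)}n\log n$.
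\end{proof}

\subsection{Prescribed genus}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}(b)]
We first make $\varphi_h$ linear. By~\eqref{eq:product}, the map
\[
L(a,M)=\begin{pmatrix}I&a&M\\0&1&a\tr\\0&0&I\end{pmatrix}
\]
is a homomorphism from $\Gamma$ to the invertible matrices of order $4g+1$. For such a matrix~$L$, let $\widehat L$ be the matrix whose rows and columns are indexed by the subsets of $\{1,\dots,4g+1\}$. Its entry for two subsets of equal size is the corresponding minor of~$L$, and its other entries are zero. By the Cauchy--Binet formula, $L\mapsto\widehat L$ is multiplicative, and hence so is
\[
\rho(a,M)=\widehat{L(a,M)}\otimes\widehat{L(a,M)} .
\]
The values of $\rho$ lie in a matrix algebra $A$ of dimension $2^{O(g)}$.

Again by Cauchy--Binet, every coefficient of $p_M(x)$ or $p_M(x+1)$ is a linear combination of minors of~$M$, including the empty minor~$1$. These minors are entries of $\widehat{L(a,M)}$. Thus $\varphi_h(M)=\psi(\rho(a,M))$ for a linear map $\psi\colon A\to\F$, which can be computed in $2^{O(g)}$ time.

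For each vertex~$v$, we do the following in the graph $G_v$ of Lemma~\ref{lem:outer}. Draw the loops $\lambda_i$, and the paths $\mu_f$ for the $b$ marked faces of~$G$. For a directed edge~$e$, let $Y(e)$ be the set of marked faces whose letter occurs an odd number of times in the word of~$e$. The value of $e$ is the image of its signature under~$\rho$.

The grammar has a start symbol~$Z$, and a nonterminal $[q,a,Y]$ for every vertex~$q$, every $a\in\F^{2g}$, and every set $Y$ of marked faces. With $\triangle$ denoting symmetric difference, the rules are
\begin{align*}
[v,0,\emptyset]&\to\varepsilon&&\text{of weight }0,\\
[q,\,a+a(e),\,Y\mathbin{\triangle}Y(e)]&\to[p,a,Y]\,e&&\text{of weight $w_e$, for $e$ from $p$ to $q$,}\\
Z&\to[v,0,Y]&&\text{of weight $\pi(Y)$, if $R\subseteq Y$ and $\pi(Y)<\infty$.}
\end{align*}
Derivations from $Z$ correspond to the bounding walks $W$ at $v$ with $R\subseteq X(W)$ and $\pi(X(W))<\infty$. Their weight is $w(W)+\pi(X(W))$. By Lemma~\ref{lem:search}, we find a lightest one with $\varphi_h(M(W))=1$ in $2^{O(g+b)}n\log n$ time.

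Let $c$ be the smallest weight found over all~$v$. By Lemmas~\ref{lem:outer} and~\ref{lem:phi}(b), $c$ is at most the cost of any solution. By Lemma~\ref{lem:phi}(a), Theorem~\ref{thm:uncross}, and Lemma~\ref{lem:outer}, we obtain a solution of cost at most~$c$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both reductions produce positive integer weights of polynomial size.

\subsection{Dependence on the number of handles cut off}

A \defn{cut graph} of a combinatorial surface is a subgraph whose complement is an open disk.

\begin{proposition}[{\cite[Theorem~1.1]{CCMM}}]\label{prop:cutgraph}
Deciding whether an unweighted graph of size~$n$, cellularly embedded on an orientable surface of genus~$g$, has a cut graph with at most a given number of edges is \textup{W[1]}-hard with parameter~$g$. Assuming ETH, it cannot be done in $f(g)\,n^{o(g/\log g)}$ time for any function~$f$.
\end{proposition}

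\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $G_0$ be cellularly embedded on a surface $S_0$ of genus~$h$, and let $t\le|E(G_0)|$. Give all edges weight~$1$. Add $h+1$ handles inside every face. To keep the embedding cellular, add two interlaced loops of weight $2t+1$ for each new handle, in a corner of its face. The new surface $S$ has size $O((h+1)n)$, and every component of $S\setminus N(G_0)$ has genus $h+1$. We claim that a curve of length at most $2t$ cuts off $h$ handles from $S$ if and only if $G_0$ has a cut graph on $S_0$ with at most $t$ edges.

If $K$ is such a cut graph, then $N(K)$ has genus $h$ and a single boundary circle, which runs twice along each edge of~$K$.

Conversely, suppose that a curve of length at most $2t$ bounds a subsurface $T$ of genus~$h$. The connected subgraph $K$ that it traverses lies in~$G_0$. Every component of $S\setminus N(K)$ avoids the curve and has genus greater than~$h$, so it lies outside~$T$. This has two consequences. First, every edge of $K$ is used an even number of times, so $K$ has at most $t$ edges. Second, $T\subseteq N(K)$, so $N(K)$ has genus at least~$h$.

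Now regard $N(K)$ as a subsurface of~$S_0$, so that its genus is exactly~$h$. If it has $\beta$ boundary circles, then its complement has Euler characteristic $\beta$ and at most $\beta$ components. These must all be disks. Deleting from $K$ the edges dual to a spanning tree of its dual graph leaves a cut graph. The theorem follows from Proposition~\ref{prop:cutgraph}.
\end{proof}

\subsection{Dependence on the genus}

As in the constructions of~\cite{CCELW,BCFLR}, we use tubes to force several faces of a plane graph onto the same side of the curve.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
A shortest splitting cycle can be found by trying all $h$ with $0<h<g$, so it suffices to treat splitting cycles. We reduce from \textsc{Vertex Cover}. Let the instance consist of a graph $(V,E)$ and a bound $t\le|V|$, and let $N=|V|+|E|$. Assuming ETH, this problem cannot be solved in $2^{o(N)}$ time~\cite{IPZ}.

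\paragraph{A graph on the sphere.}
We construct a plane graph $G_0$ in which every face has a \emph{class} in $V\cup\{\text{north},\text{south}\}$. Unless stated otherwise, edges have weight~$1$. Start with a cycle $C$ of $O(N)$ edges, drawn as the equator. Three of its edges are \emph{long}, and removing them leaves three paths, the \emph{sections}. The following gadgets are drawn in the northern hemisphere, attached to vertex-disjoint subpaths of the sections.
\begin{itemize}
\item For every $u\in V$ and every section, one edge of the section gets a parallel copy. The resulting digon has class~$u$. In the first section, the copy has weight~$2$.
\item For every $uu'\in E$, a new vertex, the \emph{apex}, is joined by four \emph{spokes} to a subpath $p_1p_2p_3p_4$ of the first section. The three triangles have the classes $u$, north, and~$u'$, in this order. The edges $p_1p_2$ and $p_3p_4$ have weight~$2$. Outside the triangles, the apex gets a loop that bounds a face of class south.
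\end{itemize}
The remaining northern face has class north, and the southern hemisphere has class south. Each long edge has weight~$\Lambda$, which is one more than the total weight of the edges that are not long.

For $U\subseteq V$, let $C_U$ be the set of edges that separate a face with class in $U\cup\{\text{south}\}$ from a face of another class. It consists of all the loops, and of the equator rerouted around the northern sides of the digons and triangles with class in~$U$. Its weight is $L_0+|U|$, where $L_0=w(C)+|E|$. In particular, $L_0+t<4\Lambda$. The rerouted equator visits the apex of $uu'$ if and only if $u\in U$ or $u'\in U$.

\paragraph{The surface.}
For every class, remove a small disk from each of its faces, and glue in a torus with the same number of holes, preserving orientability. Add $O(N)$ edges of weight $4\Lambda$ to make the embedding cellular. The resulting surface $S$ has size and genus $O(N)$. The components of $S\setminus N(G_0)$ correspond to the classes, and each has genus one. We claim that $S$ has a splitting cycle of length at most $L_0+t$ if and only if there is a vertex cover of size at most~$t$.

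If $U$ is a vertex cover, then $C_U$ is a cycle with loops attached, so it has a simple drawing that uses each of its edges once. On the sphere, this curve separates the classes in $U\cup\{\text{south}\}$ from the others. Hence it also separates~$S$, with a handle on each side. Its length is $L_0+|U|$.

Conversely, consider a splitting cycle of length at most $L_0+t<4\Lambda$. It uses only edges of~$G_0$, so each class lies entirely on one side.

Suppose that north and south are on the same side. Then each long edge is used an even number of times, so at most one of them is used at all. The walk therefore misses one section and all its gadgets. In that section, the digon of every $u\in V$ is adjacent to the northern face across an unused edge. So all classes are on the same side. The other side lies in the planar surface $N(G_0)$ and has genus zero, a contradiction.

Thus north and south are on different sides. Let $U\subseteq V$ consist of the classes on the side of south. The walk uses the edges of $C_U$ an odd number of times, and all other edges an even number of times. Let $j$ be the number of edges of $E$ not covered by~$U$. For each of them, the walk must reach the loop at its apex, and none of the four spokes belongs to~$C_U$. So one of these spokes is used at least twice. It follows that
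\[
L_0+|U|+2j\le L_0+t .
\]
Adding to $U$ one endpoint of every uncovered edge gives a vertex cover of size at most~$t$.

An algorithm with runtime $2^{o(g)}n^{O(1)}$ would thus solve \textsc{Vertex Cover} in $2^{o(N)}$ time.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Faster algorithms.}
Can $h$ handles be cut off in $g^{O(h)}n^{O(1)}$ time? Theorem~\ref{thm:lower} does not exclude this, but our algorithm guesses the $4h$ vertices of a frame. It would also be interesting to make the runtime in Theorem~\ref{thm:fpt}(b) near-linear in~$n$, and to find an algorithm with a small polynomial runtime for $h=1$.

\paragraph{Non-orientable surfaces.}
On a non-orientable surface, the type of a separating curve includes the orientability of its two sides. Moreover, adding a bridge need not change the number of boundary circles, so the proof of Theorem~\ref{thm:uncross} does not apply. Is there an uncrossing theorem in this setting?

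\end{document}
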